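\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}

\title{Additive coordinates for $\Delta$-groups:\\ a short proof of Staic's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Staic showed that homotopy classes of triangles in a space $X$ form a $\Delta$-group $\Gamma(X)$ when $\pi_1X$ has no element of order $2$. If it has none of order $3$ either, $\Gamma(X)$ is determined by the $\pi_1X$-module $\pi_2X$ and a class in the symmetric cohomology $HS^3(\pi_1X,\pi_2X)$. We give a short proof. We measure triangles by homology classes in the universal cover, so that the product becomes addition plus a correction term. The axioms say exactly that this term is a skew-symmetric cocycle. We also show that the hypothesis on elements of order $3$ cannot be dropped.
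\end{abstract}

\section{The theorem}

We recall the definitions from \cite{S1}. A \emph{$\Delta$-group} based at a group $G$ is a family of sets $T(g,h)$, for $g,h\in G$, with operations
\begin{gather*}
P\colon T(g,h)\to T(h,g^{-1}h^{-1}),\qquad Q\colon T(g,h)\to T(g^{-1},hg),\\
m\colon T(g,h^{-1})\times T(h,k^{-1})\times T(h^{-1}g,k^{-1}h)\to T(g,k^{-1})
\end{gather*}
such that
\begin{align}
P^3=Q^2=\id,\quad P^2Q&=QP,\tag{D1}\\
Pm(a,b,c)&=m(Pb,Pc,Pa),\tag{D2}\\
Qm(a,b,c)&=m(Qa,Qc,Qb),\tag{D3}\\
m(m(a,b,c),P^2Qb,PQc)&=a,\tag{D4}\\
m(m(a,b,c),d,e)&=m(a,m(b,d,f),m(c,Qf,e)).\tag{D5}
\end{align}
A \emph{morphism} over a homomorphism $\varphi\colon G\to G'$ is a family of maps $T(g,h)\to T'(\varphi g,\varphi h)$ commuting with $P,Q,m$.

\paragraph{The algebraic model.}
Let $A$ be a $G$-module and $\alpha\colon G^3\to A$ a function. In $T(G,A,\alpha)$ every set $T(g,h)$ is a copy of $A$. On the domains displayed above,
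\[
Pa=ga,\qquad Qa=-ga,\qquad m(a,b,c)=a+g^{-1}hb+c+\alpha(g^{-1}h,h^{-1}k,k^{-1}).
\]
An \emph{equivalence} $T(G,A,\alpha)\to T(G,A,\beta)$ is a morphism over $\id_G$ that is a translation on each copy of $A$. These are the isomorphisms classified in \cite[\S4]{S1}.

\paragraph{The $\Delta$-group of a space.}
Let $X$ be a path-connected based space such that $G=\pi_1X$ has no element of order $2$. Choose a loop $s(g)$ in each class $g$, with $s(1)$ constant and $s(g^{-1})$ the reverse of $s(g)$. For a singular simplex $\omega$, write $\omega[ij\dots]$ for its face with vertices $i,j,\dots$, in that order. Then $\Gamma(X)$ consists of the sets $\Gamma(g,h)$ of homotopy classes rel boundary of triangles $a\colon\Delta^2\to X$ with
\[
a[10]=s(g),\qquad a[21]=s(h),\qquad a[20]=s(hg).
\]
The operations are
\[
Pa=a[120],\qquad Qa=a[102],\qquad m\bigl(\omega[120],\omega[023],\omega[103]\bigr)=\omega[123].
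\]
Here $\omega\colon\Delta^3\to X$ is any tetrahedron with the three given faces. One exists because the union of three faces is a retract of $\Delta^3$. That $m$ is well defined will come out of the proof.

\paragraph{Symmetric cochains.}
A cochain $\alpha\colon G^n\to A$ is \emph{symmetric} if it is fixed by the operators
\begin{align*}
(\tau_1\alpha)(g_1,\dots,g_n)&=-g_1\alpha(g_1^{-1},g_1g_2,g_3,\dots,g_n),\\
(\tau_i\alpha)(g_1,\dots,g_n)&=-\alpha(\dots,g_{i-1}g_i,\,g_i^{-1},\,g_ig_{i+1},\dots)\qquad(1<i\le n),
\end{align*}
where the entry $g_ig_{i+1}$ is omitted if $i=n$.

\begin{theorem}[Staic]\leavevmode
\begin{enumerate}
\item[(a)] The $\tau_i$ define an action of $\Sigma_{n+1}$, and the symmetric cochains form a subcomplex of $C^*(G,A)$. Its cohomology is denoted $HS^*(G,A)$.
\item[(b)] $T(G,A,\alpha)$ is a $\Delta$-group if and only if $\alpha$ is a symmetric cocycle. Two such $\Delta$-groups are equivalent if and only if their cocycles have the same class in $HS^3(G,A)$.
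\item[(c)] If $\pi_1X$ has no element of order $2$, then $\Gamma(X)$ is a $\Delta$-group, independent of $s$ up to isomorphism. A based map between two such spaces induces a morphism.
\item[(d)] If $\pi_1X$ has no element of order $2$ or $3$, then $\Gamma(X)\cong T(\pi_1X,\pi_2X,\alpha)$ for a symmetric cocycle $\alpha$ whose class in $HS^3(\pi_1X,\pi_2X)$ is an invariant of $X$.
\end{enumerate}
\end{theorem}

This comprises Theorem 3.5, Remarks 3.6--3.7, Proposition 4.1, Theorem 4.3, Corollary 4.4 and Proposition 5.1 of \cite{S1}. Our numbering and comparisons refer to the arXiv version.

\section{Previous work and what is new}

Staic checks the axioms for $\Gamma(X)$ geometrically. For (D5) he introduces an auxiliary operation, defined by a degenerate tetrahedron, and compares two triangulations of a ball. He obtains the model by moving spheres between the corners of triangles. He then examines the axioms a second time, for the model, by a calculation with inhomogeneous cochains. I know of no other proof of (b)--(d).

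Later work simplified and extended the cohomological side. Pirashvili \cite[Lemma 3.5]{P1} identified symmetric cochains with skew-symmetric homogeneous cochains, which gives the easy proof of (a) repeated below. Using spectral sequences and Zarelua's exterior complex, she proved that $HS^3=H^3$ for groups with no element of order $2$ or $3$ \cite[Theorem 3.9, Corollary 4.4]{P1}. She also described $HS^3$ by crossed modules \cite{P2}. Staic observed that the class in (d) maps to the $k$-invariant of Eilenberg and Mac Lane \cite{EM}; see \cite{S2}. The papers \cite{P1,P2,S2} do not treat the $\Delta$-group structure.

What is new here is the proof of (b)--(d). We put \emph{additive coordinates} on $\Gamma(X)$, without at first requiring them to respect the action of $G$. This has three effects.
\begin{itemize}
\item No axiom is checked geometrically. One four-line table, in which the module action does not occur, serves for both the model and $\Gamma(X)$. It applies even in the presence of $3$-torsion, when $\Gamma(X)$ may have no model.
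\item The product formula for $\Gamma(X)$ is just the fact that the boundary of a tetrahedron is zero in homology.
\item Reference triangles compatible with $P$ and $Q$ come from a single map of a $2$-complex. Their existence is assumed without proof in \cite{S1}. It needs an argument, since for example $Q$ maps $\Gamma(1,h)$ to itself and must have a fixed point there.
\end{itemize}
The coordinates are the classical difference classes of obstruction theory, and our cocycle is that of \cite{EM}. The stabilizer argument in Section 4 also appears in \cite[Lemma 4.1]{P1}. We assume no result of these papers.

Besides covering spaces and the homotopy extension property, we use three textbook facts \cite[\S\S2.8, 7.5, 7.6]{Sp}.
\begin{enumerate}
\item[(F1)] If $Y$ is simply connected, the Hurewicz map is a bijection $[S^2,Y]=\pi_2Y\to H_2Y$.
\item[(F2)] For a finite CW pair $(Z,B)$, restriction $\Map(Z,Y)\to\Map(B,Y)$ is a fibration.
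\item[(F3)] If $Y'\to Y$ is a weak equivalence and $(Z,B)$ is a CW pair, then a map $Z\to Y$ with a given lift on $B$ has, after a homotopy rel $B$, a lift extending the given one.
\end{enumerate}
The last is needed only to pass from manifolds and CW complexes to arbitrary spaces.

\section{Algebra}

Call a function $\mu\colon G^{n+1}\to A$ \emph{skew} if interchanging two arguments changes its sign. It need not vanish when two arguments are equal. We often write arguments as subscripts. Put
\[
(\delta\mu)(x_0,\dots,x_{n+1})=\sum_j(-1)^j\mu(x_0,\dots,x_{j-1},x_{j+1},\dots,x_{n+1}).
\]

\begin{proof}[Proof of (a)]
The usual substitution
\[
\hat\alpha(x_0,\dots,x_n)=x_0\,\alpha(x_0^{-1}x_1,\dots,x_{n-1}^{-1}x_n)
\]
identifies $C^*(G,A)$ with the complex of $G$-equivariant functions under $\delta$. It turns $\tau_i$ into minus the interchange of $x_{i-1}$ and $x_i$. So the $\tau_i$ define an action, and $\alpha$ is symmetric exactly when $\hat\alpha$ is skew. Now let $\mu$ be skew and interchange two adjacent arguments of $\delta\mu$. The two terms that omit one of them have opposite signs and trade places. Every other term changes sign. Hence $\delta\mu$ is skew.
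\end{proof}

Let $T$ be any family of sets with operations $P,Q,m$, with no axioms assumed. We label triangles by vertices instead of edges:
\[
T_{xyz}=T(y^{-1}x,\,z^{-1}y)\qquad(x,y,z\in G).
\]
Two triples name the same member of the family exactly when they differ by a left translation. The operations become
\[
P\colon T_{xyz}\to T_{yzx},\qquad Q\colon T_{xyz}\to T_{yxz},\qquad
m\colon T_{xyw}\times T_{wyz}\times T_{xwz}\to T_{xyz},
\]
where for $m$ we have put $(g,h,k)=(y^{-1}x,y^{-1}w,y^{-1}z)$. Thus $m$ assembles the triangle $xyz$ from three triangles around a central vertex $w$.

Let $A$ be an abelian group. \emph{Coordinates} on $T$ with \emph{defect} $\mu\colon G^4\to A$ are bijections $|\cdot|_{xyz}\colon T_{xyz}\to A$, one for each triple, such that
\begin{gather}
|Pa|_{yzx}=|a|_{xyz},\qquad |Qa|_{yxz}=-|a|_{xyz},\label{PQ}\\
|m(a,b,c)|_{xyz}=|a|_{xyw}+|b|_{wyz}+|c|_{xwz}+\mu_{wxyz}.\label{m}
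\end{gather}
If $A$ is a $G$-module, we call them \emph{equivariant} when $|a|_{gx,gy,gz}=g|a|_{xyz}$ for all $g$.

\begin{lemma}\label{axioms}
A family with coordinates of defect $\mu$ is a $\Delta$-group if and only if $\mu$ is skew and $\delta\mu=0$.
\end{lemma}

\begin{proof}
Axiom (D1) follows from \eqref{PQ}. The general arguments of the other axioms are
\[
a\in T_{xyw},\quad b\in T_{wyz},\quad c\in T_{xwz},\quad d\in T_{zyv},\quad e\in T_{xzv},\quad f\in T_{wzv}.
\]
Take the coordinate of each side. The coordinates of $a,\dots,f$ cancel, and what remains is:
\[
\begin{array}{c|c|l}
\text{axiom}&\text{both sides lie in}&\text{condition}\\ \hline
\text{(D2)}&T_{yzx}&\mu_{wxyz}=\mu_{wyzx}\\
\text{(D3)}&T_{yxz}&-\mu_{wxyz}=\mu_{wyxz}\\
\text{(D4)}&T_{xyw}&\mu_{wxyz}+\mu_{zxyw}=0\\
\text{(D5)}&T_{xyv}&\mu_{wxyz}+\mu_{zxyv}=\mu_{zwyv}+\mu_{zxwv}+\mu_{wxyv}
\end{array}
\]
The permutations $(x\,y\,z)$, $(x\,y)$, $(w\,z)$ generate $\Sigma_4$, so the first three rows say that $\mu$ is skew. For skew $\mu$ the last row reads
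\[
\mu_{xyzv}-\mu_{wyzv}+\mu_{wxzv}-\mu_{wxyv}+\mu_{wxyz}=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{maps}
Let $T,T'$ have coordinates with defects $\mu,\mu'$, and let $\varphi\colon G\to G'$ and $\psi\colon A\to A'$ be homomorphisms. Suppose that maps $\Phi\colon T(g,h)\to T'(\varphi g,\varphi h)$ satisfy
\begin{equation}\label{affine}
|\Phi a|_{\varphi x,\varphi y,\varphi z}=\psi|a|_{xyz}+\sigma_{xyz}
\end{equation}
for some $\sigma\colon G^3\to A'$. Then $\Phi$ is a morphism if and only if $\sigma$ is skew and $\varphi^*\mu'-\psi\mu=\delta\sigma$.
\end{lemma}

\begin{proof}
Commuting with $P$ and $Q$ means $\sigma_{yzx}=\sigma_{xyz}=-\sigma_{yxz}$. Commuting with $m$ means
\[
(\varphi^*\mu'-\psi\mu)_{wxyz}=\sigma_{xyz}-\sigma_{wyz}-\sigma_{xwz}-\sigma_{xyw}.
\]
For skew $\sigma$ the right side is $(\delta\sigma)_{wxyz}$.
\end{proof}

\begin{proof}[Proof of (b)]
On $T(G,A,\alpha)$ put $|a|_{xyz}=xa$. With $g=y^{-1}x$ we have $y(ga)=xa$, which is \eqref{PQ}. Also
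\[
x\,m(a,b,c)=xa+wb+xc+x\,\alpha(x^{-1}w,w^{-1}z,z^{-1}y).
\]
So these are equivariant coordinates with defect $\mu_{wxyz}=\hat\alpha_{xwzy}$. Thus $\mu$ is skew exactly when $\hat\alpha$ is, and then $\mu=\hat\alpha$ because the permutation is even. Lemma \ref{axioms} gives the first assertion. Families of translations are exactly the maps \eqref{affine} with $\varphi=\id$, $\psi=\id$ and $\sigma$ equivariant. So Lemma \ref{maps} gives the second.
\end{proof}

\section{Topology}

Let $S$ be the $2$-sphere made of two copies of $\Delta^2$ glued along their boundaries. Two triangles $r,a\colon\Delta^2\to Y$ that agree on $\partial\Delta^2$ define a map $r\cup a\colon S\to Y$. It sends the fundamental class to the class $[r-a]\in H_2Y$ of the singular cycle $r-a$. In particular, applying one permutation to the vertices of both triangles multiplies $[r-a]$ by the sign of that permutation.

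\begin{lemma}\label{difference}
Let $Y$ be simply connected and fix $r\colon\Delta^2\to Y$. Then $a\mapsto[r-a]$ is a bijection from the homotopy classes rel boundary of triangles with the same boundary as $r$ onto $H_2Y$.
\end{lemma}

\begin{proof}
These triangles form the fibre over $r$ of the fibration $\Map(S,Y)\to\Map(\Delta^2,Y)$. The base is homotopy equivalent to $Y$, hence simply connected. So the path components of the fibre correspond bijectively to those of $\Map(S,Y)$. Apply (F1).
\end{proof}

Until the last paragraph of this section, $X$ is a connected manifold or CW complex, and $G=\pi_1X$ has no element of order $2$. Let $\widetilde X$ be the universal cover. Identify the fibre over the base point with $G$, so that a loop of class $g$ lifts to a path from $x$ to $xg$. Put $A=\pi_2X=H_2\widetilde X$, with $G$ acting by deck transformations.

\paragraph{Step 1: $\Gamma(X)$ is a $\Delta$-group.}
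Let $K$ be the $2$-skeleton of the simplex with vertex set $G$. Map its edge from $x$ to $y$ to the lift of $s(x^{-1}y)$ that starts at $x$. This does not depend on the direction of the edge, by the choice of $s$. Since $\widetilde X$ is simply connected, this map extends to
\[
F\colon K\to\widetilde X.
\]
For $x,y,z\in G$, not necessarily distinct, let $r_{xyz}$ be the composite of $F$ with the affine triangle in $K$ with vertices $x,y,z$.

Lifting $a$ to the triangle $\tilde a$ with initial vertex $x$ identifies $\Gamma_{xyz}$ with the classes of triangles in $\widetilde X$ that have the same boundary as $r_{xyz}$. (For repeated vertices this uses that $s(1)$ is constant.) Define
\[
|a|_{xyz}=[\,r_{xyz}-\tilde a\,],\qquad
\mu_{wxyz}=[\,r_{xyz}-r_{wyz}+r_{wxz}-r_{wxy}\,].
\]
By Lemma \ref{difference} each $|\cdot|_{xyz}$ is a bijection onto $A$. The sign rule above gives \eqref{PQ}.

Let $\omega$ be a tetrahedron defining $m(a,b,c)$, and lift it to $\tilde\omega$ with vertices $w,x,y,z$. Subtract the boundary $\partial\tilde\omega$ from the cycle that defines $\mu_{wxyz}$, and use \eqref{PQ}:
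\begin{align*}
\mu_{wxyz}&=|\omega[123]|_{xyz}-|\omega[023]|_{wyz}+|\omega[013]|_{wxz}-|\omega[012]|_{wxy}\\
&=|\omega[123]|_{xyz}-|b|_{wyz}-|c|_{xwz}-|a|_{xyw}.
\end{align*}
So the class of $\omega[123]$ depends only on the classes of $a,b,c$, and \eqref{m} holds.

The element $\mu_{wxyz}$ is the image of the fundamental class under $\partial\Delta^3\to K\to\widetilde X$, where the first map is simplicial with vertices $w,x,y,z$. Interchanging two vertices is a reflection of $\partial\Delta^3$, so $\mu$ is skew. Also $\mu=[\delta r]$, where $r$ is viewed as a function with values in singular chains, so $\delta\mu=[\delta\delta r]=0$. By Lemma \ref{axioms}, $\Gamma(X)$ is a $\Delta$-group.

\paragraph{Step 2: the model.}
Suppose that $G$ also has no element of order $3$. The stabilizer of a three-element subset of $G$ acts freely on that subset. Its order therefore divides $3$, so it is trivial. Thus $G$ permutes the $2$-simplices of $K$ freely. On the $1$-skeleton $F$ is already equivariant. Fill one $2$-simplex in each orbit and translate; this makes $F$ equivariant on $K$.

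The coordinates and $\mu$ are now equivariant. Hence $\mu=\hat\alpha$ for a symmetric cocycle $\alpha$, and $\Gamma(X)$ and $T(G,A,\alpha)$ have equivariant coordinates with the same defect. Match the elements that have equal coordinates. By equivariance, this does not depend on which triple is used to name a set. By \eqref{PQ} and \eqref{m}, it is an isomorphism
\[
\Gamma(X)\cong T(G,A,\alpha).
\]

\paragraph{Step 3: maps and invariance.}
Let $\theta\colon X\to X'$ be a based map, inducing $\varphi$ on $\pi_1$ and $\psi$ on $\pi_2$. Make arbitrary choices $s,F$ for $X$ and $s',F'$ for $X'$. Choose path homotopies from $\theta\circ s(g)$ to $s'(\varphi g)$. Take the constant one for $g=1$, and obtain the one for $g^{-1}$ by reversing the loops in the one for $g$.

For a triangle $a$, these give a homotopy of the boundary of $\theta\circ a$. Extend it over $\Delta^2$, and let $\theta_\#a$ be the final triangle. This is well defined on classes, since it is transport along a path in the base of the fibration $\Map(\Delta^2,X')\to\Map(\partial\Delta^2,X')$. It commutes with $P$ and $Q$: permute the vertices throughout the homotopy. It commutes with $m$: extend the homotopy from the edges of $\theta\circ\omega$ over $\Delta^3$. So $\theta_\#$ is a morphism.

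For $a,b\in\Gamma_{xyz}$ the two homotopies agree on the boundary. Together they form a based homotopy from the sphere $\theta\circ(b\cup a)$ to $\theta_\#b\cup\theta_\#a$. Lifting it gives
\[
|\theta_\#a|-|\theta_\#b|=\psi(|a|-|b|).
\]
Hence $\theta_\#$ has the form \eqref{affine}. In particular it is an isomorphism whenever $\varphi$ and $\psi$ are. If $F$ and $F'$ are equivariant, then so is $\sigma$, by \eqref{affine}, and Lemma \ref{maps} gives
\[
\varphi^*[\alpha']=\psi_*[\alpha]\quad\text{in }HS^3(G,A').
\]
Taking $\theta=\id$ shows that neither $[\alpha]$ nor the isomorphism type of $\Gamma(X)$ depends on the choices. Taking $\theta$ to be a homotopy equivalence shows that both are homotopy invariants. This includes a change of base point, since $\id_X$ is homotopic to a map taking one base point to the other.

\paragraph{Arbitrary spaces.}
For any path-connected $X$, let $X^c\to X$ be the natural weak equivalence from the realization of its singular complex. Each loop $s(g)$ is a singular simplex, so it lifts to $X^c$. Lift one loop from each pair $\{s(g),s(g^{-1})\}$ and use the reversed lift for the other. Apply (F3) to triangles, to their homotopies rel boundary, and to tetrahedra relative to their edges. It shows that $\Gamma(X^c)\to\Gamma(X)$ is a bijection identifying the operations. Since $X^c$ is a CW complex that depends functorially on $X$, Steps 1--3 prove (c) and (d) in general. \qed

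\section{Complements}

The proof is complete, and nothing below is needed for it.

\paragraph{The class is Staic's.}
He defines his cocycle by measuring from any family of reference classes, one in each $\Gamma(g,h)$, that is stable under $P$ and $Q$. In Step 2 the classes with coordinate $0$ form such a family. The coordinates of any other such family form a skew equivariant function $\sigma$, and measuring from it replaces $\mu$ by $\mu-\delta\sigma$. We oriented the sphere $S$ so that $\alpha$ is a cocycle of Eilenberg and Mac Lane \cite{EM}. The opposite convention changes the sign of the coordinates and of $\alpha$.

\paragraph{$\Gamma(X)$ determines the triple $(\pi_1X,\pi_2X,[\alpha])$.}
In fact every morphism $\Phi$ between $\Delta$-groups with coordinates has the form \eqref{affine}. Write it in coordinates as maps $\Phi_{xyz}\colon A\to A'$. For all $a,b,c\in A$,
\[
\Phi_{xyz}(a+b+c+\mu_{wxyz})=\Phi_{xyw}(a)+\Phi_{wyz}(b)+\Phi_{xwz}(c)+(\varphi^*\mu')_{wxyz}.
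\]
Add $t$ to $a$, to $b$ and to $c$ in turn. This shows that $\Phi_{xyz}(u+t)-\Phi_{xyz}(u)$ is independent of $u$, and is unchanged when any one of $x,y,z$ is replaced by $w$. So it is a function $\psi(t)$ of $t$ alone, and $\psi$ is additive. If the coordinates are equivariant, so are $\psi$ and $\sigma$. By Lemma \ref{maps}, two spaces as in (d) have isomorphic $\Delta$-groups if and only if their triples are isomorphic.

\paragraph{Neither torsion hypothesis can be dropped.}
A loop equal to its own reverse is null-homotopic. So $s$ does not exist if $G$ has an element of order $2$.

For order $3$, let $X$ be a circle with a disc attached by the standard map of degree $3$. Let $s(g)$ be the circle, so that $g$ generates $G\cong\mathbb Z/3$. Then $\widetilde X$ consists of three discs $D,gD,g^2D$ with a common boundary circle $C$. For $a\in\Gamma(g,g)=\Gamma_{g^2,g,1}$, the boundary of $\tilde a$ runs once around $C$. So its class in $H_2(\widetilde X,C)$ is
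\[
n_0D+n_1\,gD+n_2\,g^2D\qquad\text{with}\quad n_0+n_1+n_2=\pm1.
\]
The lift of $Pa$ with the same vertices is $g\cdot\tilde a[120]$, so $P$ multiplies this class by $g$. If $Pa=a$ then $n_0=n_1=n_2$, which is impossible. But in any model, $P$ fixes $0\in T(g,g)$ for every $g$ of order $3$. So $\Gamma(X)$ is a $\Delta$-group that is isomorphic to no model. By Step 3 the same holds for the lens space $L(3,1)$ with a point removed, a manifold homotopy equivalent to $X$.

\end{document}
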